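\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maindefinition}{Definition}
\renewcommand{\themaindefinition}{\Alph{maindefinition}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\un}{\mathscr{R}}
\newcommand{\Fus}{\mathcal{F}\!us\mathcal{B}un_A^{th}}
\newcommand{\Grb}{\mathrm{h}_1\mathcal{D}i\!f\!f\mathcal{G}rb_A}
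\newcommand{\prev}[1]{\overline{#1}}

\title{Gerbes and Thin Fusion Bundles:\\ A Direct Proof of the Regression Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Waldorf's theorem that regression identifies the homotopy category of thin fusion bundles over a free loop space with the category of abelian gerbes over the underlying manifold. The structure group is an arbitrary abelian Lie group, and the manifold need not be compact. The proof avoids the corresponding equivalence for gerbes with connection, the reconstruction of bundles from their holonomy, and surface holonomy. It rests on ordinary parallel transport and on two elementary facts about maps of rank one.

\medskip\noindent
\textbf{Keywords}: gerbes, loop space, fusion product, thin homotopy, regression

\noindent
\textbf{MSC}: Primary 53C08, Secondary 55P35
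\end{abstract}

\tableofcontents

\section{Summary}

Transgression turns an abelian gerbe over a manifold $M$ into a principal bundle over the free loop space $LM$ \cite{Bry}. In a series of three papers \cite{W1,W2,W3}, Waldorf determined which structure on this bundle remembers the gerbe. For gerbes without connection the answer is a fusion product, in the spirit of Brylinski--McLaughlin \cite{BM} and Stolz--Teichner \cite{ST}, together with an equivariance under thin homotopies. More precisely, \cite[Theorem A]{W3} asserts that the \emph{regression functor}
\[
h\un_x\colon h\Fus(LM)\longrightarrow\Grb(M)
\]
is an equivalence. The purpose of this article is a direct proof of that theorem.

The original proof passes through gerbes with connection. Essential surjectivity is deduced from the main theorem of \cite{W2}, which involves reconstructing a curving from a superficial connection on $LM$. Injectivity on isomorphism classes is obtained by transgressing a regressed gerbe and comparing the result with the given bundle, using the surface holonomy calculations of \cite[Section 6.2]{W2}. The Hom-sets are then compared by means of the main theorems of \cite{W1}, which extend Barrett's reconstruction theorem \cite{Bar}.

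We use none of these results. They are replaced by three observations.
\begin{enumerate}[(1)]
\item A gerbe is trivial near the image of a rank one map from a closed surface. Each axiom of a thin fusion bundle involves only finitely many paths or one rank one torus. It can therefore be checked in a \emph{single} trivialization, where it is immediate. This gives essential surjectivity.
\item A thin, fusion-preserving section only needs to be constructed over based loops. Together with the contractibility of the based path space, this gives faithfulness.
\item On a dense open set, a rank one map factors locally through a curve. As a consequence, the bundle underlying an isomorphism of regressed gerbes is flat on thin families of paths. Parallel transport along the contraction of the path space then turns the isomorphism into a morphism of thin fusion bundles. This gives fullness, and no separate argument for injectivity on isomorphism classes is needed.
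\end{enumerate}

The closest work other than Waldorf's is that of Kottke and Melrose \cite{KMa,KMb,KMc}. They classify circle bundles over $LM$ with fusion products by $H^3(M,\Z)$, with reparameterization equivariance or a figure-of-eight condition in place of thin structures. Two of their devices reappear here: scaling a logarithm to obtain a homotopy of fusion maps \cite[Section 2]{KMa}, and parallel transport along the retraction of paths to obtain an invariant section \cite[Section 3]{KMa}. They apply the latter to an equivariant connection. The connections available to us need not be equivariant, and observation (3) is what makes up for this.

Other ingredients also have predecessors. The triviality of gerbes along rank one maps is known; see \cite{W2} and \cite[Theorem C.1]{BW}, where it is derived from theorems on Hausdorff and covering dimension. Appendix \ref{sec:app} replaces these by the elementary case of Sard's theorem. Describing the transgressed bundle by trivializations and the holonomy of their differences goes back to Brylinski \cite[Chapter 6]{Bry}; see also \cite{Hit}. Combining fusion with a rotation of loops, as we do for (2), is an idea found in \cite{W2} and \cite[Section 2]{KMa}. The averaging of cocycles is Murray's \cite{Mur}. We prove all of these statements in the form in which we use them.

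\section{Results of this Article}

\subsection{Main Theorem}

We begin with the definitions of \cite{W3}. Let $M$ be a connected smooth manifold with base point $x$. Let $A$ be an abelian Lie group with Lie algebra $\fa$; all bundles are principal $A$-bundles. We put $S^1=\R/\Z$ and $LM=C^\infty(S^1,M)$. A \emph{path} is a smooth map on $[0,1]$ that is constant near $0$ and near $1$. Paths in $M$ form a diffeological space $PM$, and $PM^{[k]}$ consists of the $k$-tuples whose members share both end points. We write $\gamma_2\star\gamma_1$ for $\gamma_1$ followed by $\gamma_2$, and $\prev\gamma$ for the reverse of $\gamma$, and we set
\[
l\colon PM^{[2]}\to LM,\qquad l(\gamma_1,\gamma_2)=\prev{\gamma_2}\star\gamma_1 .
\]
A smooth map between manifolds has \emph{rank one} if its differential has rank at most one everywhere. A smooth map $c$ from a manifold to $LM$ or $PM$ is \emph{thin} if $(s,t)\mapsto c(s)(t)$ has rank one. Two loops joined by a thin path are \emph{thin homotopic}.

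A \emph{fusion product} on a bundle $P$ over $LM$ is a family of isomorphisms
\[
\lambda\colon P_{l(\gamma_1,\gamma_2)}\otimes P_{l(\gamma_2,\gamma_3)}\to P_{l(\gamma_1,\gamma_3)},\qquad u\otimes u'\mapsto u\cdot u',
\]
smooth over $PM^{[3]}$ and associative over $PM^{[4]}$. A connection $\omega$ on $P$ is
\begin{itemize}
\item \emph{thin}, if it has trivial holonomy around every thin map $S^1\to LM$;
\item \emph{compatible}, if $\lambda$ preserves connections;
\item \emph{symmetrizing}, if $R_\pi(u\cdot u')=R_\pi(u')\cdot R_\pi(u)$, where $R_\pi\colon P_{l(\gamma_1,\gamma_2)}\to P_{l(\prev{\gamma_2},\prev{\gamma_1})}$ is the parallel transport along the rotation of loops by half a turn.
\end{itemize}
The parallel transport of a thin connection along a thin path depends only on the end points $\tau,\tau'$ of that path. We denote it by $d^\omega_{\tau,\tau'}\colon P_\tau\to P_{\tau'}$.

\begin{maindefinition}
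A \emph{thin fusion bundle} is a triple $(P,\lambda,d)$, where $\lambda$ is a fusion product on $P$ and $d=d^\omega$ for some thin, compatible and symmetrizing connection $\omega$.
\end{maindefinition}

Such an $\omega$ is called an \emph{integrating connection}; it is not part of the data. The smoothness condition imposed on $d$ in \cite[Section 3.1]{W3} refers to smooth families of thin paths, so $d^\omega$ always satisfies it.

\begin{maindefinition}
A \emph{morphism} of thin fusion bundles is a bundle morphism that commutes with $\lambda$ and with $d$. Two morphisms are \emph{homotopic} if they are joined by a smooth family of morphisms. Thin fusion bundles and homotopy classes of morphisms form the category $h\Fus(LM)$.
\end{maindefinition}

On the other side, $\Grb(M)$ is the category of diffeological $A$-bundle gerbes and 2-isomorphism classes of 1-isomorphisms. It is recalled in Section \ref{sec:reg}, together with the regression functor $\un_x$. Both categories are monoidal under the tensor product.

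\begin{maintheorem}[Waldorf]\label{th:main}
The functor $\un_x$ descends to homotopy classes of morphisms, and the resulting functor
\[
h\un_x\colon h\Fus(LM)\longrightarrow\Grb(M)
\]
is a monoidal equivalence, natural in the pointed connected manifold $(M,x)$.
\end{maintheorem}

Section \ref{sec:thin} contains observation (2). In Section \ref{sec:reg} we show that $h\un_x$ is well-defined, monoidal and natural. In Section \ref{sec:proof} we show that it is essentially surjective, full and faithful.

\subsection{Prerequisites}

From differential topology we use partitions of unity, good covers, the constant rank theorem, and Sard's theorem for maps between surfaces. From \cite{W1} we take only the language of diffeological spaces and bundles. Smoothness and equalities of forms are tested locally on plots. A bundle with connection pulls back along a plot to an ordinary one, so that parallel transport exists and depends smoothly on parameters. A subduction onto a manifold is a smooth map that has a local section near each point.

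Finally, closed paths at $x$, modulo thin homotopies that fix the end points, form a group $\Pi$ with $[\beta][\alpha]=[\beta\star\alpha]$ and $[\alpha]^{-1}=[\prev\alpha]$; see \cite{CP}. The proof is the one for the fundamental group, because the homotopies used there factor through an interval.

\section{Thin Fusion Bundles over Loop Spaces}\label{sec:thin}

In this section we reduce the construction of sections to based loops. Let $Y:=P_xM$ be the space of paths starting at $x$. The end point map $\ev_1\colon Y\to M$ is a subduction: a local section is obtained by following a fixed path and then the rays of a chart. Its fibre products are subspaces $Y^{[k]}\subseteq PM^{[k]}$. The constant path at $x$ is denoted by $\id_x$.

\subsection{Thin Paths}

A map into $PM^{[k]}$ is called \emph{thin} if each of its $k$ components is thin. If $c$ is a thin map into $PM^{[2]}$, then $l\circ c$ is thin. One-parameter families are tacitly reparameterized to be constant near their ends, so that they can be concatenated, and extended to $\R$.

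We fix a smooth map $\chi\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Any smooth family of reparameterizations of a single path or loop is thin. In particular, the family $\gamma\circ((1-r)\,\id+r\chi)$ joins $\gamma$ to $\gamma\circ\chi$ with fixed end points. We use this move without further mention.

For $p=(\gamma_1,\gamma_2)\in Y^{[2]}$ we put $[p]:=[\prev{\gamma_2}\star\gamma_1]\in\Pi$.

\begin{lemma}\label{lem:paths}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Every point of $PM^{[k]}$ is joined by a thin path to a point of $Y^{[k]}$. Every loop is joined by a thin path to a loop $l(p)$ with $p\in Y^{[2]}$. Along a plot of $LM$, both $p$ and the thin path can locally be chosen smoothly.
\item If $[p]=[p']$, then $p$ and $p'$ are joined by a thin path in $Y^{[2]}$.
\item If $l(p)$ and $l(p')$ are thin homotopic, then $[p]$ and $[p']$ are conjugate in $\Pi$.
\end{enumerate}
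\end{lemma}

\begin{proof}
(a) Given $(\gamma_1,\dots,\gamma_k)$, choose $\kappa\in Y$ ending at the common initial point. The tuples with components
\[
(\gamma_i\star\kappa)\circ\big(r+(1-r)\chi\big),\qquad 0\le r\le\tfrac12,
\]
lead from a point of $Y^{[k]}$ to $(\gamma_i\circ\chi)_i$. Given a loop $\tau$, apply this to $\gamma_1=\tau\circ\frac\chi2$ and $\gamma_2=\tau\circ(1-\frac\chi2)$. Here $l(\gamma_1,\gamma_2)=\tau\circ f$ for a fixed smooth map $f\colon S^1\to S^1$ of degree one, and a fixed homotopy from $f$ to the identity leads on to $\tau$. The only choice made is $\kappa$, and a local section of $\ev_1$ makes it smoothly.

(b) Let $p=(\gamma_1,\gamma_2)$ and $\xi=\prev{\gamma_2}\star\gamma_1$. The pairs
\[
\big(\xi\circ(r\chi),\ \xi\circ(1-(1-r)\chi)\big),\qquad \tfrac12\le r\le1,
\]
lead from $(\gamma_1\circ\chi,\gamma_2\circ\chi)$ to $(\xi\circ\chi,\id_x)$. Thus $p$ is joined to $(\xi,\id_x)$, and likewise $p'$ to $(\xi',\id_x)$. A thin homotopy between $\xi$ and $\xi'$ joins these two pairs.

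(c) Regard the thin homotopy as a rank one map $H\colon[0,1]^2\to M$, and put $\kappa(s):=H(s,0)=H(s,1)$. Take the two routes from $(0,0)$ to $(1,1)$ along the boundary of the square, with each edge parameterized by $\chi$. The image under $H$ of the linear homotopy between them is thin. Hence $[\kappa][p]=[p'][\kappa]$.
\end{proof}

We also fix a contraction of $Y$. Let $\theta_r\colon[0,1]\to[0,1]$, $r\in\R$, be a smooth family with $\theta_r=0$ for $r\le0$ and $\theta_r=\id$ for $r\ge1$, which moves first along the straight segment from $0$ to $\chi$ and then along the one from $\chi$ to $\id$. For each $\gamma\in Y$, all $\gamma\circ\theta_r$ lie in $Y$, and they join $\id_x$ to $\gamma$.

\subsection{Based Sections}

Let $(P,\lambda,d)$ be a thin fusion bundle with an integrating connection $\omega$. We write $u\sim u'$ if $d$ maps $u$ to $u'$. This is an equivalence relation on $P$, equivalent elements of the same fibre are equal, and $R_\pi(u)\sim u$. A section of $P$ is \emph{thin} if its values at thin homotopic loops are equivalent. It is \emph{fusion-preserving} if its composite $\sigma$ with $l$ satisfies
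\begin{equation}\label{eq:mult}
\sigma(\gamma_1,\gamma_2)\cdot\sigma(\gamma_2,\gamma_3)=\sigma(\gamma_1,\gamma_3)
\end{equation}
over $PM^{[3]}$.

\begin{definition}
A \emph{based section} of $P$ is a smooth lift $\sigma\colon Y^{[2]}\to P$ of $l$ that satisfies \eqref{eq:mult} over $Y^{[3]}$ and is parallel along all thin paths in $Y^{[2]}$.
\end{definition}

\begin{proposition}\label{prop:ext}
For every based section $\sigma$ there is a unique thin section $\hat\sigma$ of $P$ with $\hat\sigma\circ l=\sigma$ on $Y^{[2]}$. It is smooth and fusion-preserving. If $\sigma$ depends smoothly on a parameter, so does $\hat\sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:paths}\,(b), the equivalence class of $\sigma(p)$ depends only on $[p]$. We claim that it depends only on the conjugacy class of $[p]$. Let $\alpha$ and $\beta$ be closed paths at $x$. The pairs $(\alpha,\id_x)$ and $(\id_x,\prev\alpha)$ both have class $[\alpha]$. So $R_\pi\sigma(\alpha,\id_x)$ and $\sigma(\id_x,\prev\alpha)$ are equivalent elements of one fibre, and hence equal. In the same way, $R_\pi\sigma(\id_x,\beta)=\sigma(\prev\beta,\id_x)$. Since $\omega$ is symmetrizing,
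\[
\sigma(\alpha,\beta)\sim R_\pi\big(\sigma(\alpha,\id_x)\cdot\sigma(\id_x,\beta)\big)
=\sigma(\prev\beta,\id_x)\cdot\sigma(\id_x,\prev\alpha)=\sigma(\prev\beta,\prev\alpha).
\]
The pairs on the far left and right have classes $[\beta]^{-1}[\alpha]$ and $[\alpha][\beta]^{-1}$. Any two conjugate elements of $\Pi$ are of this form, which proves the claim.

By the claim and Lemma \ref{lem:paths}\,(a) and (c), each fibre $P_\tau$ contains exactly one element that is equivalent to a value of $\sigma$. We must define $\hat\sigma(\tau)$ to be this element, and doing so gives a thin section with $\hat\sigma\circ l=\sigma$.

Locally along a plot, $\hat\sigma$ is the parallel transport of $\sigma(p)$ along the smooth family of paths of Lemma \ref{lem:paths}\,(a). So it is smooth, jointly with any parameter of $\sigma$. Finally, join a given point of $PM^{[3]}$ to $Y^{[3]}$ by a thin path. Both sides of \eqref{eq:mult} for $\hat\sigma\circ l$ are parallel along this path, because $\hat\sigma$ is thin and $\omega$ is compatible. They agree at one end, hence at the other.
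\end{proof}

\section{Regression}\label{sec:reg}

A \emph{bundle gerbe} $\G=(X,E)$ over $M$ consists of a subduction $\pi\colon X\to M$, a bundle $E$ over $X^{[2]}=X\times_MX$, and a smooth associative product $E_{y,y'}\otimes E_{y',y''}\to E_{y,y''}$. The product makes $E$ a groupoid with objects $X$. A \emph{1-isomorphism} $(X,E)\to(X',E')$ is a bundle $Q$ over $X\times_MX'$ with two smooth, associative and commuting actions
\[
E_{y_1,y_2}\otimes Q_{y_2,y'}\to Q_{y_1,y'},\qquad Q_{y,y_1'}\otimes E'_{y_1',y_2'}\to Q_{y,y_2'}.
\]
A \emph{2-isomorphism} is a bundle isomorphism that respects both actions. In \cite{W2,W3} the two actions are combined into one isomorphism $\alpha$, with $\alpha(e\otimes q)=q'\otimes e'$ if and only if $e\cdot q=q'\cdot e'$. One may also allow $Q$ to live on a refinement of $X\times_MX'$; by descent, this gives the same category $\Grb(M)$.

A \emph{strict morphism} is a smooth map $j\colon X\to X'$ over $M$, covered by a product-preserving bundle map $E\to E'$. It induces the 1-isomorphism $Q_{y,y'}:=E'_{j(y),y'}$, on which both actions are given by the product of $E'$. Up to 2-isomorphism, this assignment respects composition, tensor products and pullbacks.

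The \emph{regression} of a thin fusion bundle is the gerbe $\un_x(P):=(Y,l^*P)$ with product $\lambda$. The regression $\un_x(\varphi)$ of a morphism $\varphi\colon P_1\to P_2$ is induced by the strict morphism $(\id_Y,l^*\varphi)$. Thus it is the bundle $l^*P_2$, on which $l^*P_1$ acts through $\varphi$. This is the functor of \cite[Section 4]{W3}.

For a form $\vartheta$ on $X$ we write $\delta\vartheta:=\pr_2^*\vartheta-\pr_1^*\vartheta$, a form on $X^{[2]}$. For a map $g\colon X\to A$ we write $\delta g(y_1,y_2):=g(y_1)^{-1}g(y_2)$.

\begin{lemma}[Murray's averaging]\label{lem:avg}
Let $\pi\colon X\to M$ be a subduction. Let $\nu_a$ be local sections whose domains cover $M$, and let $\rho_a$ be a subordinate partition of unity. If $\eta\in\Omega^k(X^{[2]},\fa)$ satisfies $\pr_{12}^*\eta+\pr_{23}^*\eta=\pr_{13}^*\eta$, then $\eta=\delta\vartheta$ for
\[
\vartheta:=\sum_a(\rho_a\circ\pi)\,(\nu_a\circ\pi,\id)^*\eta .
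\]
\end{lemma}

\begin{proof}
Pull the hypothesis back along $(y_1,y_2)\mapsto(\nu_a(\pi(y_1)),y_1,y_2)$, multiply by $\rho_a$, and sum.
\end{proof}

Two morphisms $\varphi_0,\varphi_1\colon P_1\to P_2$ differ by a smooth map $f\colon LM\to A$, in the sense that $\varphi_1=\varphi_0f$. The maps that arise in this way are the \emph{fusion maps}, that is, the thin, fusion-preserving sections of the trivial thin fusion bundle.

\begin{lemma}\label{lem:two}
The 1-isomorphisms $\un_x(\varphi_0)$ and $\un_x(\varphi_0f)$ are 2-isomorphic if and only if $f\circ l=\delta g$ on $Y^{[2]}$ for a smooth map $g\colon Y\to A$.
\end{lemma}

\begin{proof}
Both consist of the bundle $l^*P_2$ with the same right action. An automorphism of this bundle is multiplication by a function of $(\gamma_1,\gamma_2)$. It respects the right action exactly if the function does not depend on $\gamma_2$; write it as $g(\gamma_1)^{-1}$. It then takes the first left action to the second exactly if $g(\gamma_1)^{-1}=f(l(\gamma_1,\gamma_2))\,g(\gamma_2)^{-1}$.
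\end{proof}

A smooth family $f_r$ of $A$-valued maps with $f_0=1$ provides a smooth logarithm of $f_1$:
\begin{equation}\label{eq:log}
f_1=\exp\int_0^1f_r^{-1}\,\partial_rf_r\,\dd r .
\end{equation}

\begin{proposition}\label{prop:functor}
Regression descends to a functor $h\un_x$ on $h\Fus(LM)$. This functor is monoidal and natural in $(M,x)$.
\end{proposition}

\begin{proof}
A homotopy has the form $\varphi_0f_r$, with fusion maps $f_r$ and $f_0=1$. The integral in \eqref{eq:log}, composed with $l$, satisfies the hypothesis of Lemma \ref{lem:avg} for $X=Y$ and $k=0$. So it equals $\delta\psi$ for a smooth map $\psi\colon Y\to\fa$. Hence $f_1\circ l=\delta(\exp\psi)$, and Lemma \ref{lem:two} applies.

Let $\mathbf I$ and $\mathcal I$ be the trivial bundle and the trivial gerbe, and let $\Phi\colon(M,x)\to(M',x')$ be smooth. The diagonal of $Y$, the map $\ev_1$, and the map $\gamma\mapsto(\gamma(1),\Phi\circ\gamma)$ give strict morphisms
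\[
\un_x(P_1\otimes P_2)\to\un_x(P_1)\otimes\un_x(P_2),\qquad
\un_x(\mathbf I)\to\mathcal I,\qquad
\un_x(L\Phi^*P')\to\Phi^*\un_{x'}(P'),
\]
each of which is the identity on fibres. Their naturality and coherence diagrams therefore commute already as diagrams of strict morphisms.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

A monoidal functor that is an equivalence of categories is a monoidal equivalence. Theorem \ref{th:main} thus follows from Proposition \ref{prop:functor} together with Propositions \ref{prop:surj}, \ref{prop:full} and \ref{prop:faithful} below.

\subsection{Essential Surjectivity}

A \emph{trivialization} of a gerbe $\G=(X,E)$ over an open set $W\subseteq M$ is a bundle $T$ over $\pi^{-1}(W)$ with a smooth associative action $E_{y,y'}\otimes T_{y'}\to T_y$.

\begin{lemma}\label{lem:triv}
Let $\Sigma$ be a closed surface, possibly disconnected, and let $\phi\colon\Sigma\to M$ have rank one. Then $\G$ has a trivialization over a neighbourhood of $\phi(\Sigma)$.
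\end{lemma}

\begin{proof}
Choose a good cover $\{U_a\}$ of $M$ with sections $\nu_a\colon U_a\to X$. Choose sections $e_{ab}$ of $(\nu_a,\nu_b)^*E$ over $U_a\cap U_b$ with $e_{aa}=1$ and $e_{ba}=e_{ab}^{-1}$. Then $e_{ab}e_{bc}=e_{ac}$ whenever two of the indices coincide. By Lemma \ref{lem:cover}, $\phi(\Sigma)$ is covered by open sets $V_a\subseteq U_a$ no three of which meet. So right multiplication by the $e_{ab}$ glues the bundles $(\id,\nu_a\circ\pi)^*E$ over $\pi^{-1}(V_a)$ to a trivialization over $\bigcup_aV_a$.
\end{proof}

\begin{proposition}\label{prop:surj}
Every bundle gerbe $\G=(X,E)$ is isomorphic to the regression of a thin fusion bundle.
\end{proposition}

\begin{proof}
Let $\{W_i\}$ be the family of \emph{all} open neighbourhoods of $x$ over which $\G$ has a trivialization, and choose one, $T_i$, for each. The image of a path or a loop is also the image of a rank one torus, and so is the point $x$. Hence Lemma \ref{lem:triv} shows:
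\begin{equation}\label{eq:star}
\text{any finitely many paths, loops and rank one tori lie in a common $W_i$.}
\end{equation}
In particular, the sets $LW_i$ cover $LM$, and the sets $PW_i^{[k]}$ cover $PM^{[k]}$. Their preimages under plots are open, so smooth objects can be glued along these covers.

\emph{Step 1: differences of trivializations.} For $m\in W_i\cap W_j$, let $D_{ij}|_m$ be the set of $E$-equivariant bundle isomorphisms $T_j\to T_i$ over $\pi^{-1}(m)$. Such an isomorphism can be prescribed freely over one point of $\pi^{-1}(m)$, and is then determined. So $D_{ij}$ is a bundle over $W_i\cap W_j$, identified with $\mathrm{Hom}(\nu^*T_j,\nu^*T_i)$ by any local section $\nu$ of $\pi$. Composition gives isomorphisms $D_{ij}\otimes D_{jk}\to D_{ik}$.

We equip the $D_{ij}$ with connections that are preserved by composition. To find them, start with arbitrary connections. For a fixed index $n$, the connections induced by $D_{ij}\cong D_{ni}^{-1}\otimes D_{nj}$ have the required property over $W_n$. Now average over $n$ with a partition of unity. The resulting curvatures satisfy $F_{ij}+F_{jk}=F_{ik}$. Lemma \ref{lem:avg}, applied to $\coprod_iW_i\to M$, gives forms $B_i\in\Omega^2(W_i,\fa)$ with $F_{ij}=B_j-B_i$.

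\emph{Step 2: the thin fusion bundle.} Let $h_{ij}\colon LW_i\cap LW_j\to A$ be the holonomy of $D_{ij}$, so that transport around $\tau$ is multiplication by $h_{ij}(\tau)$. Since $h_{ij}h_{jk}=h_{ik}$, there is a bundle $P$ over $LM$ with sections $s_i$ over $LW_i$ such that $s_i=s_jh_{ij}$. For a variation $w$ of a loop or path $\tau$ in $W_i$, put
\[
\tilde B_i(w):=\int_0^1B_i\big(w(t),\dot\tau(t)\big)\,\dd t .
\]
The usual formula for the variation of holonomy reads
\[
(h_{ij}^{-1}\dd h_{ij})(w)=-\int_0^1F_{ij}\big(w(t),\dot\tau(t)\big)\,\dd t=\tilde B_i(w)-\tilde B_j(w).
\]
Holonomy is also multiplicative: $h_{ij}\circ l$ satisfies \eqref{eq:mult}. Hence the local formulas
\[
s_i^*\omega:=\tilde B_i,\qquad
s_i(l(\gamma_1,\gamma_2))\cdot s_i(l(\gamma_2,\gamma_3)):=s_i(l(\gamma_1,\gamma_3))
\]
agree on overlaps and define a connection and a product on $P$.

By \eqref{eq:star}, each axiom can be checked for a single index $i$. The product is associative, because with respect to $s_i$ it is the multiplication of $A$. The connection is compatible, because $l^*\tilde B_i=\pr_1^*\tilde B_i-\pr_2^*\tilde B_i$. Along a thin path in $LW_i$ the vectors $w(t)$ and $\dot\tau(t)$ are linearly dependent, so $s_i$ is parallel. It follows that $\omega$ is thin. It also follows that $R_\pi$ takes values of $s_i$ to values of $s_i$, so $\omega$ is symmetrizing.

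\emph{Step 3: the isomorphism $\G\to\un_x(P)$.} Fix a point of $\pi^{-1}(x)$ and an element of each $T_i$ over it. Let $k_{ij}\in D_{ij}|_x$ map the $j$-th of these elements to the $i$-th. For a path $\gamma\in Y$ in $W_i\cap W_j$, let $k_{ij}(\gamma)$ be the parallel transport of $k_{ij}$ along $\gamma$. Wherever the terms are defined, we have
\begin{equation}\label{eq:k}
k_{ij}(\gamma)\,k_{jn}(\gamma)=k_{in}(\gamma),\qquad
k_{ij}(\gamma)=k_{ij}(\gamma')\,h_{ij}(l(\gamma,\gamma')).
\end{equation}
Pull $T_i$ back to the set of those $(y,\gamma)\in X\times_MY$ for which $\gamma$ lies in $W_i$, and denote the elements of the pullback by $[v,\gamma]_i$, with $v\in T_i|_y$. By the first identity in \eqref{eq:k}, the rule $[v,\gamma]_j=[k_{ij}(\gamma)v,\gamma]_i$ glues these pullbacks to a bundle $Q$ over $X\times_MY$. Define
\[
e\cdot[v,\gamma]_i:=[e\cdot v,\gamma]_i,\qquad
[v,\gamma]_i\cdot s_i(l(\gamma,\gamma')):=[v,\gamma']_i .
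\]
The left action is well-defined because $k_{ij}(\gamma)$ is $E$-equivariant. For the right action, the second identity in \eqref{eq:k} shows that the rule with index $i$ gives
\[
[v,\gamma]_j\cdot s_i(l(\gamma,\gamma'))=[k_{ij}(\gamma)v,\gamma']_i=[v,\gamma']_j\,h_{ij}(l(\gamma,\gamma')).
\]
As $s_i=s_jh_{ij}$, this agrees with the rule with index $j$. For a single index the two actions are visibly associative and commute, and by \eqref{eq:star} this suffices. So $Q$ is a 1-isomorphism.
\end{proof}

\subsection{Fullness}

The following lemma is observation (3).

\begin{lemma}\label{lem:flat}
Let $K\in\Omega^2(Y,\fa)$, and suppose that $\delta K$ vanishes on all thin plots of $Y^{[2]}$. Then $c^*K=0$ for every thin plot $c\colon\R^2\to Y$.
\end{lemma}

\begin{proof}
The differential of $\ev_1\circ c$ has rank $0$ or $1$ at each point. The set where the rank is $1$ is open, and outside its closure the rank is $0$. So the rank is locally constant on a dense set, and by continuity it suffices to prove $c^*K=0$ near a point of this set.

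There the constant rank theorem provides coordinates $(a,b)\in(-1,1)^2$ in which $\ev_1\circ c$ does not depend on $b$. Put $c_0(a,b):=c(a,0)$. Then $(c_0,c)$ is a thin plot of $Y^{[2]}$, and so $c^*K=c_0^*K$. The latter 2-form is zero, since $c_0$ factors through an interval.
\end{proof}

\begin{remark}
A vanishing statement of this kind is also needed in the proof of \cite[Lemma 5.5]{W3}, where it is justified by saying that a lift of a rank one map through $\ev_1$ has rank one. This is not true of arbitrary lifts, since every family of closed paths at $x$ lifts a constant map. Lemma \ref{lem:flat} does not rely on it.
\end{remark}

\begin{proposition}\label{prop:full}
Let $P_1$ and $P_2$ be thin fusion bundles. Every 1-isomorphism $Q\colon\un_x(P_1)\to\un_x(P_2)$ is 2-isomorphic to $\un_x(\varphi)$ for some morphism $\varphi\colon P_1\to P_2$.
\end{proposition}

\begin{proof}
The bundle $P:=\mathrm{Hom}(P_1,P_2)=P_1^{-1}\otimes P_2$ inherits a fusion product and a thin, compatible and symmetrizing connection $\omega$ from integrating connections on $P_1$ and $P_2$. Its thin, fusion-preserving sections are exactly the morphisms $P_1\to P_2$.

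Let $T$ be the restriction of $Q$ to the diagonal $Y\subseteq Y^{[2]}$, and let $T^{[2]}:=T\times_MT$. We define a smooth map $b\colon T^{[2]}\to P$ as follows. For $v_1\in T_{\gamma_1}$ and $v_2\in T_{\gamma_2}$, the element $b(v_1,v_2)\in P_{l(\gamma_1,\gamma_2)}$ is determined by
\begin{equation}\label{eq:b}
u\cdot v_2=v_1\cdot b(v_1,v_2)(u)\qquad\text{for all }u\in P_1|_{l(\gamma_1,\gamma_2)}.
\end{equation}
The map $b$ is $A$-equivariant in $v_2$. Applying \eqref{eq:b} twice gives
\begin{equation}\label{eq:bmult}
b(v_1,v_2)\cdot b(v_2,v_3)=b(v_1,v_3).
\end{equation}
Since $\omega$ is compatible, Lemma \ref{lem:avg} applies to $b^*\omega$ and the subduction $T\to M$. It yields $\vartheta\in\Omega^1(T,\fa)$ with
\begin{equation}\label{eq:theta}
b^*\omega=\delta\vartheta .
\end{equation}
By its formula, $\vartheta$ is a convex combination of pullbacks of $\omega$ along $A$-equivariant maps. So it is a connection on the bundle $T$ over $Y$. By \eqref{eq:theta}, its curvature $K$ satisfies $\delta K=l^*\mathrm{curv}(\omega)$. The pullback of $\omega$ along a thin plot has trivial holonomy and is therefore flat. Thus $K$ satisfies the hypothesis of Lemma \ref{lem:flat}.

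Fix $v_0\in T_{\id_x}$, and let $\zeta(\gamma)\in T_\gamma$ be the parallel transport of $v_0$ along $r\mapsto\gamma\circ\theta_r$. This is a smooth section of $T$. We claim that it is parallel along every thin path $c$ in $Y$. Indeed, the plot
\[
\R^2\to Y,\qquad (r,s)\mapsto c(s)\circ\theta_r,
\]
is thin, because $(r,s,t)\mapsto c(s)(\theta_r(t))$ factors through the rank one map $(s,t)\mapsto c(s)(t)$. By Lemma \ref{lem:flat}, the pullback of $T$ to $\R^2$ is flat. The plot is constant on the line $r=0$, so the pullback has a parallel section that equals $v_0$ on this line. On the line $r=1$ that section is $\zeta\circ c$, which proves the claim.

By \eqref{eq:bmult}, \eqref{eq:theta} and the claim, $\sigma(\gamma_1,\gamma_2):=b(\zeta(\gamma_1),\zeta(\gamma_2))$ is a based section of $P$. Proposition \ref{prop:ext} extends it to a morphism $\varphi\colon P_1\to P_2$. Consider the bundle isomorphism $l^*P_2\to Q$ given over $(\gamma_1,\gamma_2)$ by $q\mapsto\zeta(\gamma_1)\cdot q$. It respects the right actions by associativity. It respects the left actions because \eqref{eq:b} says that $u\cdot\zeta(\gamma_2)=\zeta(\gamma_1)\cdot\varphi(u)$. So it is a 2-isomorphism from $\un_x(\varphi)$ to $Q$.
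\end{proof}

\subsection{Faithfulness}

\begin{proposition}\label{prop:faithful}
If the regressions of two morphisms $\varphi_0,\varphi_1\colon P_1\to P_2$ are 2-isomorphic, then $\varphi_0$ and $\varphi_1$ are homotopic.
\end{proposition}

\begin{proof}
Write $\varphi_1=\varphi_0f$. By Lemma \ref{lem:two} we have $f\circ l=\delta g$, and we may assume that $g(\id_x)=1$. Formula \eqref{eq:log}, applied to the maps $\gamma\mapsto g(\gamma\circ\theta_r)$, gives a smooth map $\psi\colon Y\to\fa$ with $g=\exp\psi$. The function $\exp(\delta\psi)=f\circ l$ is constant along thin paths in $Y^{[2]}$. Since the kernel of $\exp$ is discrete, $\delta\psi$ is constant along them as well.

Hence the maps $\exp(r\,\delta\psi)$, $r\in[0,1]$, are based sections of the trivial thin fusion bundle. Proposition \ref{prop:ext} extends them to a smooth family of fusion maps $f_r$, and by uniqueness $f_0=1$ and $f_1=f$. So $\varphi_0f_r$ is a homotopy from $\varphi_0$ to $\varphi_1$.
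\end{proof}

\appendix

\section{A Covering Lemma for Rank One Maps}\label{sec:app}

The following lemma was used in the proof of Lemma \ref{lem:triv}.

\begin{lemma}\label{lem:cover}
Let $\phi\colon\Sigma\to M$ be a rank one map from a closed surface, and let $\{U_a\}$ be an open cover of $M$. Then $\phi(\Sigma)$ is covered by open sets $V_a\subseteq U_a$ such that $V_a\cap V_b\cap V_c=\emptyset$ for all distinct $a,b,c$.
\end{lemma}

\begin{proof}
Choose a partition of unity subordinate to $\{U_a\}$. Only finitely many of its members, say $\rho_1,\dots,\rho_n$, are non-zero somewhere on $\phi(\Sigma)$; for all other indices we put $V_a:=\emptyset$. For distinct $a,b,c\in\{1,\dots,n\}$, every point of $\Sigma$ is critical for the map
\[
(\rho_a-\rho_b,\ \rho_a-\rho_c)\circ\phi\colon\Sigma\to\R^2 .
\]
By Sard's theorem its image has measure zero. So we can choose $\epsilon\in(0,\frac1n)^n$ such that, for all distinct $a,b,c$, the point $(\epsilon_a-\epsilon_b,\epsilon_a-\epsilon_c)$ lies outside the corresponding image. Put $f_a:=\rho_a-\epsilon_a$. At each point of $\phi(\Sigma)$, no three of the functions $f_a$ agree, and the largest one is positive.

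Let $V_a\subseteq U_a$ be the open set of points at which $f_a>0$ and at which $f_a>f_b$ holds for all $b\ne a$ with at most one exception. A point of $\phi(\Sigma)$ lies in $V_a$ if $f_a$ is maximal there. At any point of $M$ and for any three distinct indices, an index with the smallest of the three values has two exceptions. So no three of the $V_a$ meet.
\end{proof}

\section*{Table of Notations}
\addcontentsline{toc}{section}{Table of Notations}

\noindent
\begin{tabular}{@{}p{0.22\textwidth}p{0.56\textwidth}r@{}}
$LM$, $PM$ & Free loops and paths in $M$ & Section 2.1\\
$l$ & The loop formed by two paths with common ends & Section 2.1\\
$R_\pi$ & Parallel transport along half a turn & Section 2.1\\
$h\Fus(LM)$ & Thin fusion bundles, morphisms up to homotopy & Section 2.1\\
$\Pi$ & Thin homotopy classes of closed paths at $x$ & Section 2.2\\
$Y$ & Paths starting at $x$ & Section 3\\
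$\chi$, $\theta_r$ & Fixed reparameterizations of $[0,1]$ & Section 3.1\\
$\Grb(M)$ & Gerbes, 1-isomorphisms up to 2-isomorphism & Section 4\\
$\un_x$, $h\un_x$ & Regression & Section 4\\
$\delta$ & Difference of the two pullbacks to a fibre product & Section 4
\end{tabular}

\begin{thebibliography}{Wal12b}
\addcontentsline{toc}{section}{References}

\bibitem[Bar91]{Bar}
J.~W. Barrett, ``Holonomy and path structures in general relativity and Yang-Mills theory''. \emph{Int. J. Theor. Phys.}, 30(9):1171--1215, 1991.

\bibitem[BM94]{BM}
J.-L. Brylinski and D.~A. McLaughlin, ``The geometry of degree four characteristic classes and of line bundles on loop spaces I''. \emph{Duke Math. J.}, 75(3):603--638, 1994.

\bibitem[Bry93]{Bry}
J.-L. Brylinski, \emph{Loop spaces, characteristic classes and geometric quantization}. Progr. Math. 107, Birkh\"auser, 1993.

\bibitem[BW]{BW}
S.~Bunk and K.~Waldorf, ``Transgression of D-branes''. \texttt{arXiv:1808.04894}.

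\bibitem[CP94]{CP}
A.~Caetano and R.~F. Picken, ``An axiomatic definition of holonomy''. \emph{Int. J. Math.}, 5(6):835--848, 1994.

\bibitem[Hit]{Hit}
N.~Hitchin, ``Lectures on special Lagrangian submanifolds''. \texttt{arXiv:math/9907034}.

\bibitem[KMa]{KMa}
C.~Kottke and R.~Melrose, ``Equivalence of string and fusion loop-spin structures''. \texttt{arXiv:1309.0210}.

\bibitem[KMb]{KMb}
C.~Kottke and R.~Melrose, ``Loop-fusion cohomology and transgression''. \texttt{arXiv:1309.7674}.

\bibitem[KMc]{KMc}
C.~Kottke and R.~Melrose, ``Bigerbes''. \texttt{arXiv:1905.03081}.

\bibitem[Mur96]{Mur}
M.~K. Murray, ``Bundle gerbes''. \emph{J. Lond. Math. Soc.}, 54:403--416, 1996.

\bibitem[ST]{ST}
S.~Stolz and P.~Teichner, ``The spinor bundle on loop spaces''. Preprint.

\bibitem[Wal12a]{W1}
K.~Waldorf, ``Transgression to loop spaces and its inverse, I: Diffeological bundles and fusion maps''. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 53:162--210, 2012. \texttt{arXiv:0911.3212}.

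\bibitem[Wal12b]{W3}
K.~Waldorf, ``Transgression to loop spaces and its inverse, III: Gerbes and thin fusion bundles''. \emph{Adv. Math.}, 231:3445--3472, 2012. \texttt{arXiv:1109.0480}. Numbering refers to the arXiv version.

\bibitem[Wal16]{W2}
K.~Waldorf, ``Transgression to loop spaces and its inverse, II: Gerbes and fusion bundles with connection''. \emph{Asian J. Math.}, 20(1):59--116, 2016. \texttt{arXiv:1004.0031}.

\end{thebibliography}

\end{document}
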